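\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\si}{_{\mathrm{si}}}

\title{Loop group crossed modules from the perfectness of $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Ludewig and Waldorf that a disjoint commutative central extension of the based loop group of a Lie group $G$ yields a central crossed module over the path group, whose action is unique if $G$ is semisimple. We deduce uniqueness directly from the equality $G=[G,G]$ in the finite-dimensional group, without using Lie algebras of paths or loops. We also give direct proofs of their results on disjoint commutativity and fusion factorizations. For the latter we need neither simple connectivity nor a classification of loop group extensions.
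\end{abstract}

\tableofcontents

\section{Introduction}

Baez, Crans, Stevenson and Schreiber \cite{BCSS} realized the string 2-group as a crossed module of Fr\'echet Lie groups, in which based paths act on a central extension of the based loop group. Their action is built from an explicit model of the extension. Ludewig and Waldorf \cite{LW} discovered that no model is needed, provided that the extension is \emph{disjoint commutative} in the sense of \cite{W}: lifts of loops with disjoint supports commute. The aim of this note is a simpler proof of their main theorem.

Let $G$ be a connected Lie group, and let $P_eG$ be the group of paths $[0,\pi]\to G$ that start at $e$ and are flat at both ends. Given a central extension $\widetilde{\Omega G}$ of the based loop group by $\U(1)$, let $H=\widetilde{\Omega_{(0,\pi)}G}$ be its restriction to the loops supported in the first half of the circle. Regarding such a loop as a closed path gives a homomorphism $t:H\to P_eG$. The \emph{canonical action} $\alpha$ of $P_eG$ on $H$ lets $\gamma$ act by conjugation with a lift of the loop that runs through $\gamma$ and back. The main theorem, \cite[Thm.~1.2]{LW}, reads as follows; we prove it in Section~\ref{sec:action}.

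\begin{maintheorem}\label{thm:main}
For every disjoint commutative central extension $\widetilde{\Omega G}$, the canonical action makes $t:H\to P_eG$ a central crossed module. For semisimple $G$, no other action does so.
\end{maintheorem}

The first assertion is a brief computation, which we take from \cite{LW}. The work lies in the second. In \cite{LW} it is derived from the perfectness of a Lie algebra of flat loops, which in turn rests on a factorization lemma for flat functions. Our observation is that one can compute an arbitrary action outright. Suppose that the loop under $\Phi\in H$ is trivial near $\pi$. Paths that move only near $\pi$ can merely multiply $\Phi$ by scalars, so their commutators fix $\Phi$. Since $G=[G,G]$, products of such commutators reach every end point. What is left of a path is a loop, and the action of loops is prescribed by the Peiffer identity.

Two further results of \cite{LW} complete the construction. Neither is needed for Theorem~\ref{thm:main}. The first, \cite[Thm.~1.1]{LW}, supplies its hypothesis; see Section~\ref{sec:dc}.

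\begin{maintheorem}\label{thm:dc}
For semisimple and simply connected $G$, every central extension of $LG$ or of $\Omega G$ is disjoint commutative.
\end{maintheorem}

The second concerns \emph{fusion factorizations} \cite{KW}, which are smooth multiplicative choices of the lifts occurring in $\alpha$. We obtain them by showing that every central extension of $P_eG$ splits (Sections~\ref{sec:split} and~\ref{sec:fusion}). This removes the assumption of simple connectivity from the existence statement in \cite[Thm.~1.4]{LW}.

\begin{maintheorem}\label{thm:fusion}
For semisimple $G$, every central extension of $\Omega G$ has exactly one fusion factorization.
\end{maintheorem}

Together, these statements give \cite[Cor.~1.5]{LW}. Here $\widetilde{P_eG^{[2]}}$ is the part of $\widetilde{\Omega G}$ over the loops that are flat at $\pi$, and $t,s:\widetilde{P_eG^{[2]}}\to P_eG$ record the two halves of such a loop.

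\begin{maincorollary}\label{cor:all}
Let $G$ be semisimple and let $\widetilde{\Omega G}$ be disjoint commutative, as is automatic when $G$ is also simply connected. Then $t:H\to P_eG$ underlies exactly one central crossed module, and $s,t:\widetilde{P_eG^{[2]}}\to P_eG$ are the source and target maps of exactly one strict Lie 2-group. This 2-group is isomorphic to the one associated with the crossed module.
\end{maincorollary}

The crossed module is the same as in \cite{LW}. Their comparison with earlier models and their computation of its homotopy type \cite[Thms.~1.3, 1.6]{LW} therefore apply to it; we neither use nor reprove these. Section~\ref{sec:comparison} compares the proofs. Numbered references to \cite{LW} are to the arXiv version.

\section{Paths, loops and central extensions}

This section fixes the setting and records the two elementary facts on which Theorem~\ref{thm:main} depends. It ends with the proof of Theorem~\ref{thm:dc}.

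\subsection{The groups}\label{sec:groups}

Let $G$ be a connected finite-dimensional Lie group with Lie algebra $\g$. We put $S^1=\R/2\pi\Z$ and $LG=C^\infty(S^1,G)$. A curve is \emph{flat} at a point if all its derivatives of positive order vanish there. We consider the following Fr\'echet Lie groups, with pointwise multiplication and the $C^\infty$-topology:
\begin{itemize}
\item $\Omega G\subset LG$, the loops that have value $e$ at $0$ and are flat there;
\item $L_IG\subset LG$, the loops equal to $e$ outside a non-dense open arc $I$;
\item $P_eG$, the smooth paths $[0,\pi]\to G$ that start at $e$ and are flat at $0$ and $\pi$.
\end{itemize}
Constant paths and loops at $e$ are again written $e$. Elements of $L_IG$ are flat at the ends of $I$. In particular, restriction to $[0,\pi]$ identifies $\Omega_{(0,\pi)}G:=L_{(0,\pi)}G$ with the group of closed paths in $P_eG$. If $\gamma_1,\gamma_2\in P_eG$ have the same end point, then $\gamma_1\cup\gamma_2\in\Omega G$ denotes the loop given by $\gamma_1(\tau)$ on $[0,\pi]$ and by $\gamma_2(2\pi-\tau)$ on $[\pi,2\pi]$.

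A \emph{central extension} of a Lie group $K$ is a smooth homomorphism $p:\widetilde K\to K$ of Lie groups with central kernel $\U(1)$ that is a principal $\U(1)$-bundle. Thus $p$ is open and has smooth local sections.

\begin{lemma}\label{lem:dense}
A smooth map $\gamma:[a,b]\to G$ that is flat at $a$ and $b$ is a $C^\infty$-limit of maps that equal $\gamma(a)$ near $a$ and $\gamma(b)$ near $b$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to $\R$ by constants. By flatness the extension is smooth. With $m=(a+b)/2$, take $\tau\mapsto\gamma(m+r(\tau-m))$ and let $r\downarrow1$.
\end{proof}

We also recall the standard reason why a semisimple group is perfect as an abstract group.

\begin{lemma}\label{lem:perfect}
If $\g=[\g,\g]$, then every element of $G$ is a product of commutators.
\end{lemma}

\begin{proof}
The span of the vectors $x-\Ad_gx$ contains all brackets, as one sees by differentiating in $g$. So there are $g_1,\dots,g_k$ with $\sum_j(1-\Ad_{g_j})\g=\g$. This says that $(h_1,\dots,h_k)\mapsto\prod_jh_jg_jh_j^{-1}g_j^{-1}$ is a submersion at $(e,\dots,e)$. The subgroup $[G,G]$ is therefore open, and $G$ is connected.
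\end{proof}

\subsection{Disjoint commutativity}\label{sec:dc}

\begin{definition}
A central extension of $LG$ or $\Omega G$ is \emph{disjoint commutative} if lifts of two loops $\gamma,\eta$ commute whenever the sets $\{\gamma\neq e\}$ and $\{\eta\neq e\}$ are disjoint.
\end{definition}

The closures of these sets may meet, so this is the full condition of \cite[Def.~2.4.1]{LW}.

We will use that $P_eG$ is contractible, and that $L_IG$ is connected if $G$ is simply connected. To see this, fix a smooth map $\phi:[0,\pi]\to[0,\pi]$ that fixes both ends and is flat there. Linear interpolation from the identity to $\phi$ deforms a path $\gamma$ into $\gamma\circ\phi$ through flat paths. In $P_eG$ one continues with $\gamma\circ(r\phi)$, $r\downarrow0$. In $L_IG\cong\Omega_{(0,\pi)}G$ one continues with a smooth based null homotopy of $\gamma$, precomposed with $\phi$.

\begin{lemma}\label{lem:char}
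If $G$ is semisimple, every smooth homomorphism $\chi$ from $L_IG$ or $P_eG$ to $\U(1)$ is locally constant.
\end{lemma}

\begin{proof}
The differential of $\chi$ at $e$ is continuous and annihilates brackets. Let $f$ be a real function with compact support in $I$; in the case of $P_eG$, let $f$ be zero near $0$ and constant near $\pi$. There is a function $\rho$ of the same kind with $\rho f=f$, and so
\[
f\,[x,y]=[fx,\rho y]\qquad(x,y\in\g).
\]
These elements span a dense subspace of the Lie algebra, by $\g=[\g,\g]$ and Lemma~\ref{lem:dense} for the group $\R$. Hence the differential vanishes at $e$, and by translation it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Let $\gamma,\eta$ be as in the definition, with $\eta\neq e$. Let $C$ be the closure of $\{\eta\neq e\}$, with the point $0$ added in the case of $\Omega G$. The loops that have value $e$ and are flat at all points of $C$ form a group $N$ containing $\gamma$. They commute with $\eta$, so that
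\[
\chi(\beta)=\tilde\beta\,\tilde\eta\,\tilde\beta^{-1}\tilde\eta^{-1}
\]
defines a continuous homomorphism $N\to\U(1)$, independent of the lifts. Let $I_1,I_2,\dots$ be the components of $S^1\setminus C$. On each of the connected groups $L_{I_n}G\subset N$, the map $\chi$ is smooth, hence trivial by Lemma~\ref{lem:char}.

Let $\gamma_n\in L_{I_n}G$ be the loop that agrees with $\gamma$ on $I_n$. If there are finitely many arcs, $\gamma$ is the product of the $\gamma_n$. Otherwise $\gamma_1\cdots\gamma_n\to\gamma$: the lengths of the arcs tend to zero, and in a chart centred at $e$, the loop $\gamma$ and each of its derivatives are uniformly continuous near $C$ and vanish on $C$. In both cases $\chi(\gamma)=1$.
\end{proof}

\section{The crossed module and its Lie 2-group}

We first prove the main theorem, using only Section~\ref{sec:groups} and the definition of disjoint commutativity. The other two subsections deal with fusion factorizations.

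\subsection{The crossed module action}\label{sec:action}

The homomorphism $t:H\to P_eG$, $t(\Phi)=p(\Phi)|_{[0,\pi]}$, has kernel $\U(1)$, and its image is the group of closed paths. A smooth action $\alpha$ of $P_eG$ on $H$ by automorphisms makes $t$ a \emph{crossed module} if
\begin{equation}\label{eq:axioms}
t(\alpha_\gamma(\Phi))=\gamma\,t(\Phi)\,\gamma^{-1}
\qquad\text{and}\qquad
\alpha_{t(\Psi)}(\Phi)=\Psi\Phi\Psi^{-1}.
\end{equation}
The second equation is the \emph{Peiffer identity}. The crossed module is \emph{central} if the action fixes $\U(1)$ pointwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence}, following \cite[Lemma~3.2.2]{LW}. Conjugation in $\widetilde{\Omega G}$ descends to a smooth action of $\Omega G$ that fixes $\U(1)$ and preserves $H$. The canonical action is its pullback along the homomorphism $\gamma\mapsto\gamma\cup\gamma$, and it clearly satisfies the first equation in \eqref{eq:axioms}. For $\gamma=t(\Psi)$ we have $\gamma\cup\gamma=(\gamma\cup e)(e\cup\gamma)$. This loop has a lift $\Psi\Psi'$ with $\Psi'$ over $e\cup\gamma$. By disjoint commutativity $\Psi'$ commutes with $H$, which gives the Peiffer identity.

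\emph{Uniqueness.} Let $G$ be semisimple, and let $\alpha'$ be any action that makes $t$ a central crossed module. Suppose that $\Phi\in H$ satisfies $t(\Phi)=e$ on $[a,\pi]$ for some $0<a<\pi$, and put
\[
Q=\{\beta\in P_eG\mid \beta=e\text{ on }[0,a]\}.
\]
Each $\beta\in Q$ commutes with $t(\Phi)$, so $\alpha'_\beta(\Phi)=\chi(\beta)\Phi$ with $\chi(\beta)\in\U(1)$. By centrality $\chi$ is a homomorphism. Hence $[Q,Q]$ fixes $\Phi$.

Evaluation at $\pi$ maps $Q$ onto $G$, and therefore maps $[Q,Q]$ onto $[G,G]=G$ (Lemma~\ref{lem:perfect}). Any $\gamma\in P_eG$ can thus be written as $\gamma=t(\Psi)\beta$ with $\Psi\in H$ and $\beta\in[Q,Q]$. The Peiffer identity now gives
\begin{equation}\label{eq:formula}
\alpha'_\gamma(\Phi)=\alpha'_{t(\Psi)}(\Phi)=\Psi\Phi\Psi^{-1}.
\end{equation}
The element $\Psi$ was chosen without reference to $\alpha'$. So $\alpha'_\gamma$ and $\alpha_\gamma$ agree on all $\Phi$ for which $t(\Phi)$ is trivial near $\pi$. These are dense in $H$, by Lemma~\ref{lem:dense} and the openness of $p$. Hence $\alpha'=\alpha$.
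\end{proof}

\begin{remark}
The uniqueness argument uses only that $G$ is perfect and that each single automorphism $\alpha'_\gamma$ is continuous. It does not matter whether $H$ is connected. Formula \eqref{eq:formula} recovers the action from the homomorphism $t$ alone, without the ambient group $\widetilde{\Omega G}$.
\end{remark}

\subsection{Central extensions of the path group}\label{sec:split}

In this subsection $G$ is semisimple. The Lie algebra of $P_eG$ is $\p=A\otimes\g$, where $A$ is the algebra of smooth real functions on $[0,\pi]$ that vanish at $0$ and are flat at both ends. The functions that are constant near both ends form a subalgebra $A\si$, which is dense by Lemma~\ref{lem:dense}. We put $\p\si=A\si\otimes\g$.

We use Whitehead's first lemma: $H^1(\g,V)=0$ for every finite-dimensional module $V$ over a real semisimple Lie algebra $\g$ \cite[\S7.8]{We}. Step 1 below is the device of Janssens and Wockel \cite[\S2]{JW} for adjoining constants. The recursion in Step 3 is adapted from the computation for loops in \cite[Prop.~4.2.4]{PS}.

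\begin{lemma}\label{lem:H2}
Every continuous 2-cocycle $\omega$ on $\p$ has the form $\omega(X,Y)=\lambda([X,Y])$ with a continuous linear functional $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: adjoining constants.} If $X,Y\in\p\si$ have disjoint closed supports, then $\omega(X,Y)=0$. Indeed, $Y$ is a sum of brackets $[fy,\rho z]$ with $f,\rho\in A\si$ vanishing on the support of $X$, and the cocycle identity applies. Consequently, for $x\in\g$ and $Y\in\p\si$ we may define
\[
\omega(x,Y):=\omega(\rho x,Y),
\]
where $\rho\in A\si$ is any function equal to $1$ near the support of $Y$. Setting $\omega(\g,\g)=0$, we get a skew form on the Lie algebra $\g\oplus\p\si=(\R\oplus A\si)\otimes\g$. It is a cocycle. For three constant arguments this is trivial. Otherwise, take $\rho=1$ near the supports of the arguments in $\p\si$, and replace each constant $x$ by $\rho x$. No term of the identity changes, since $\rho^2=1$ near these supports as well.

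\emph{Step 2: defining $\lambda$.} For $f\in A\si$ the cocycle identity gives
\[
\omega([x,y],fz)=\omega(x,f[y,z])-\omega(y,f[x,z]).
\]
Thus $x\mapsto\omega(x,f\,\cdot\,)$ is a 1-cocycle with values in $\g^*$. By Whitehead's lemma there is $\lambda_f\in\g^*$ with $\omega(x,fy)=\lambda_f([x,y])$. As $\g$ is perfect, $\lambda_f$ is unique, hence linear in $f$. Define $\lambda(fz)=\lambda_f(z)$ and $\lambda|_\g=0$. Then $\omega'=\omega-\lambda([\cdot,\cdot])$ is a cocycle on $\g\oplus\p\si$ that vanishes when one argument is constant.

\emph{Step 3: $\omega'=0$.} The cocycle identity with one constant argument says that $\omega'$ is $\g$-invariant. Therefore
\[
T(f,g):=\omega'(fx,g[y,z])=\omega'(f[x,y],gz)=\omega'(fy,g[z,x])
\]
is unchanged by cyclic permutations of $x,y,z\in\g$, which we now fix. The cocycle identity for $fx,gy,hz$ becomes
\[
T(f,gh)+T(g,hf)+T(h,fg)=0\qquad(f,g,h\in\R\oplus A\si).
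\]
For $u\in A\si$ and $n\geq1$, put $c_k=T(u^k,u^{n-k})$. Then $c_0=c_n=0$, and $c_i+c_j+c_k=0$ whenever $i+j+k=n$. Comparing the triples $(k,1,n-k-1)$ and $(k+1,0,n-k-1)$ gives $c_{k+1}=c_k+c_1$. So $c_k=kc_1$, and $c_n=0$ forces $c_1=0$. Hence $T$ vanishes on polynomials in $u$.

Given $f,g\in A\si$, choose $0<a<b<\pi$ such that both are constant near $[0,a]$ and near $[b,\pi]$. Choose $u\in A\si$ with $u=0$ on $[0,a]$, $u=1$ on $[b,\pi]$, and $u'>0$ in between. Then $f$ and $g$ are smooth functions of $u$. By the Weierstrass theorem, they are $C^\infty$-limits of polynomials in $u$ without constant term. On the functions vanishing on $[0,a]$, a single $\rho$ serves in Step 1, so $\lambda$ and $T$ are continuous there. It follows that $T(f,g)=0$. Since $\g$ is perfect, $\omega'=0$.

\emph{Step 4: continuity of $\lambda$.} There is $m\geq1$ such that $|\omega(X,Y)|\leq C\|X\|_{C^m}\|Y\|_{C^m}$. Let $w$ be smooth, positive on $(0,\pi]$, equal to $\tau^m$ near $0$ and to $1$ near $\pi$. Let $\rho_\varepsilon(\tau)=\rho(\tau/\varepsilon)$, where $\rho$ is smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. By the Leibniz rule, $\|\rho_\varepsilon w\|_{C^m}$ stays bounded as $\varepsilon\to0$. For $f\in A\si$, Taylor's formula
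\[
\frac{f(\tau)}{\tau^m}=\frac1{(m-1)!}\int_0^1(1-r)^{m-1}f^{(m)}(r\tau)\,dr
\]
shows that $\|f/w\|_{C^m}\leq C'\|f\|_{C^{2m}}$. For small $\varepsilon$ we have $f=(\rho_\varepsilon w)(f/w)$, and hence
\[
|\lambda(f[x,y])|=|\omega(\rho_\varepsilon w\,x,(f/w)\,y)|\leq C''\|f\|_{C^{2m}},
\]
with $C''$ independent of $f$. Thus $\lambda$ extends continuously from $\p\si$ to $\p$, and the identity $\omega=\lambda([\cdot,\cdot])$ extends with it.
\end{proof}

\begin{proposition}\label{prop:split}
Every central extension $\widetilde P\to P_eG$ has exactly one section that is a smooth homomorphism.
\end{proposition}

\begin{proof}
A local section identifies the Lie algebra of $\widetilde P$ with $\p\oplus\R$, where the bracket of $(X,r)$ and $(Y,r')$ is $([X,Y],\omega(X,Y))$ for a continuous cocycle $\omega$. With $\lambda$ from Lemma~\ref{lem:H2}, the functional $(X,r)\mapsto r-\lambda(X)$ annihilates brackets. The corresponding left-invariant 1-form is therefore closed, and it is a flat connection on $\widetilde P$. Local horizontal sections exist by the Poincar\'e lemma in convex charts. As $P_eG$ is contractible, there is a unique global horizontal section $i$ with $i(e)=1$. For fixed $\gamma$, the section $\beta\mapsto i(\gamma)^{-1}i(\gamma\beta)$ is horizontal by left invariance and has the value $1$ at $e$. So it equals $i$, and $i$ is a homomorphism.

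Two homomorphic sections differ by a smooth homomorphism $P_eG\to\U(1)$, which is trivial by Lemma~\ref{lem:char}.
\end{proof}

\subsection{Fusion factorizations and the Lie 2-group}\label{sec:fusion}

A \emph{fusion factorization} is a smooth homomorphism $i:P_eG\to\widetilde{\Omega G}$ with $p(i(\gamma))=\gamma\cup\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
Apply Proposition~\ref{prop:split} to the pullback of $\widetilde{\Omega G}$ along $\gamma\mapsto\gamma\cup\gamma$.
\end{proof}

A \emph{strict Lie 2-group} is a groupoid internal to Lie groups. The one associated with the crossed module $(t,\alpha)$ \cite{BS} has objects $P_eG$ and morphisms $H\rtimes_\alpha P_eG$. Here $(\Phi,\gamma)$ goes from $\gamma$ to $t(\Phi)\gamma$, and composition is $(\Psi,t(\Phi)\gamma)\circ(\Phi,\gamma)=(\Psi\Phi,\gamma)$. For $\xi\in\widetilde{P_eG^{[2]}}$ over $\gamma_1\cup\gamma_2$, we put $t(\xi)=\gamma_1$ and $s(\xi)=\gamma_2$, so that $\ker(s)=H$.

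\begin{proof}[Proof of Corollary~\ref{cor:all}]
The statement about crossed modules follows from Theorems~\ref{thm:main} and~\ref{thm:dc}. Let $i$ be the fusion factorization. Since $\alpha_\gamma$ is conjugation by $i(\gamma)$, the map
\[
H\rtimes_\alpha P_eG\longrightarrow\widetilde{P_eG^{[2]}},\qquad(\Phi,\gamma)\longmapsto\Phi\,i(\gamma),
\]
is a homomorphism. It has the smooth inverse $\xi\mapsto(\xi\,i(s(\xi))^{-1},s(\xi))$, and it respects sources and targets. Transporting the groupoid structure along it yields the required Lie 2-group.

In any strict Lie 2-group with these maps $s$ and $t$, the identity-assigning map is a fusion factorization, so it equals $i$. Composition is a homomorphism, and for $\gamma=s(\xi)=t(\zeta)$ this forces
\[
\xi\circ\zeta=\bigl((\xi\,i(\gamma)^{-1})\circ1\bigr)\cdot\bigl(i(\gamma)\circ\zeta\bigr)=\xi\,i(\gamma)^{-1}\zeta .
\]
The structure is therefore unique.
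\end{proof}

\section{Comparison with the earlier proof}\label{sec:comparison}

The later accounts known to us, \cite[\S3]{KLW} and \cite[\S6]{LW2}, refer to \cite{LW} for the construction, so we compare with that paper.

\paragraph{The main theorem.}
In \cite[Thm.~3.2.4]{LW}, two actions are compared by fixing the path and letting the loop vary. Their quotient is a character of $\Omega_{(0,\pi)}G$, to which \cite[Thm.~2.1.2]{LW} is applied. The proof of that theorem writes every flat function as a product of two flat functions \cite[Lemma~2.1.3]{LW}, deduces that the Lie algebra of flat paths or loops is perfect, and returns to the group by way of regularity and a lemma of Milnor. We fix the loop and let the path vary, and this whole chain is replaced by $G=[G,G]$ and a rescaling of the parameter.

This also avoids two delicate points of the arXiv version. Its factorization lemma infers smoothness at $0$ from rapid decay of the function alone, an inference that fails for $e^{-1/\tau}\sin(e^{1/\tau})$. And its theorem on characters covers only the identity component of $\Omega_{(0,\pi)}G$, so that a further argument is needed when $\pi_1(G)\neq0$.

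\paragraph{Disjoint commutativity.}
Viewing the commutator as a character and reducing to arcs are ideas of \cite[\S2.4]{LW}. Lemma~\ref{lem:char} is a case of their theorem on characters. We prove it by density and the familiar cutoff argument for compactly supported currents (see \cite[\S2]{JW}), so that no factorization is required. Their obstruction on $\pi_1(G)$, which gives further information for groups that are not simply connected, plays no role here.

\paragraph{Fusion factorizations.}
The existence proof in \cite[Thm.~3.3.5]{LW} lifts the reflection of the circle to $\widetilde{\Omega G}$ and trivializes a double cover. To find the lift, it invokes the classification of cocycles on the based loop algebra, drawn from \cite{PS,NW}, and the theorem of \cite{N} that a central extension of a simply connected group is determined by its cocycle. Section~\ref{sec:split} takes more lines than this deduction, but it uses neither result, and it applies to every connected semisimple group.

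\end{document}
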